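\documentclass[12pt, reqno]{amsart}
\usepackage[top=3cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ddb{\partial\bar\partial}
\def\tr{\operatorname{tr}}
\def\Ric{\operatorname{Ric}}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Calabi estimates without a third order computation]{The continuity equation for Hermitian metrics: Calabi estimates without a third order computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local Calabi estimate of Liang-Shen-Smith for the Hermitian continuity equation. It uses one second order identity, a rescaling under which the torsion disappears, and linear elliptic theory. We also give direct proofs of their two applications, to the Chern scalar curvature and to Oeljeklaus-Toma manifolds. In the latter case we obtain smooth convergence for every initial potential.
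\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

\noindent Third order estimates for Monge-Amp\`ere equations go back to Calabi \cite{calabi}, and entered K\"ahler geometry through the work of Aubin \cite{aubin} and Yau \cite{yau}. The method is to compute the Laplacian of $S=|\hat\nabla\chi|^2_\chi$, where $\chi$ is the unknown metric and $\hat\nabla$ is a fixed connection, and then to apply the maximum principle. For Hermitian metrics the torsion produces many extra terms. These were estimated by Cherrier \cite{cherrier} and Zhang-Zhang \cite{zz} in the elliptic case, by Sherman-Weinkove \cite{sw13} along the Chern-Ricci flow, and recently by Gallo-Vezzoni \cite{gv} along more general flows.

The continuity equation of La Nave-Tian \cite{lt} and its normalized version are
\begin{align}
\omega&=\omega_0-t\Ric\omega,\label{Intro:CE}\\
(t+1)\omega&=\omega_0-t\Ric\omega.\label{Intro:NCE}
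\end{align}
Their solutions differ by the factor $t+1$. For Hermitian metrics, $\Ric$ denotes the Chern-Ricci form. Sherman-Weinkove \cite{sw20} showed that on a compact manifold $X$ there is a unique solution for each $t\in[0,T)$, where the maximal time is
\begin{equation}\label{Intro:T}
T=\sup\{t>0:\ \omega_0-t\Ric\omega_0+i\ddb\psi>0\text{ for some }\psi\in C^\infty(X)\}.
\end{equation}

Our main purpose is to give a simpler proof of the following theorem of Liang-Shen-Smith \cite[Theorem 1]{lss}. We write $B_r$ for the closed ball of radius $r$ about $0\in\CC^n$.

\begin{thm}\label{ThmC3}
Let $0<r<1$, and let $\chi_0$ and $\hat\chi$ be Hermitian metrics near $B_r$. Suppose that $\chi(t)$, $t\in[0,T]$, solves \eqref{Intro:CE} or \eqref{Intro:NCE} near $B_r$ with initial metric $\chi_0$, and that
\[
K^{-1}\hat\chi\le\chi(t)\le K\hat\chi\quad\text{on }B_r.
\]
For every $\varepsilon>0$ there is a constant $C=C(K,\chi_0,\hat\chi,\varepsilon)$ such that
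\[
|\hat\nabla\chi|^2_\chi\le\frac{C}{r^2}\quad\text{on }B_{r/2}\times[\varepsilon,T],
\]
where $\hat\nabla$ is the Chern connection of $\hat\chi$.
\end{thm}

\begin{remark}
Besides $n$, $K$ and $\varepsilon$, the constant involves only $\|\chi_0\|_{C^0}$, $\|d\chi_0\|_{C^1}$, $\|\hat\chi\|_{C^1}$ and a positive lower bound for $\hat\chi$ (see also Remark \ref{RemCurv}). It does not depend on $T$, nor on the second derivatives of the torsion and the first derivatives of the curvature that appear in \cite{lss}. On the other hand, it is obtained by compactness and is not explicit.
\end{remark}

\begin{corollary}\label{CorCk}
In the setting of Theorem \ref{ThmC3}, let $\hat\nabla_{\mathbb R}$ be the Levi-Civita connection of $\hat\chi$. For each $k\ge1$ there is a constant $C_k=C_k(K,\chi_0,\hat\chi,\varepsilon)$ with $|\hat\nabla^k_{\mathbb R}\chi|^2_{\hat\chi}\le C_kr^{-2k}$ on $B_{r/4}\times[\varepsilon,T]$.
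\end{corollary}

\noindent The proof in \cite{lss} builds on the computation of $\Delta S$ and the torsion estimates of \cite{sw13}. The other known approach is through Evans-Krylov theory, as in \cite{twwy}. We use neither, and we need no Harnack inequality. The coefficient matrix $g$ of $\chi$ satisfies $\Delta g=P+E$, where $P\ge0$ is quadratic in the first derivatives of $g$ and $E$ is bounded. If the estimate failed, rescaling would remove $E$ and the torsion, and would leave a non-constant bounded subharmonic matrix on $\CC^n$ with constant determinant. We rule this out by comparing the matrix with its harmonic extensions.

Proving estimates by rescaling and a Liouville theorem is a familiar strategy. See Anderson \cite{anderson} and, for K\"ahler metrics, Chen-Wang \cite{cw} and Hein-Tosatti \cite{ht}. The Liouville theorem we need is due to Riebesehl-Schulz \cite{rs}, who deduced it from a Calabi estimate, so we include a proof that is independent of any such estimate. The idea of finding a constant matrix that lies above $g$ and has the same determinant belongs to Li-Li-Zhang \cite{llz}. They obtain this matrix from P. Li's mean value theorem, whereas we obtain it from the maximum principle.

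Two geometric applications are given in \cite{lss}. Both have short direct proofs, which we also record. The first is the following.

\begin{thm}\label{ThmBlowup}
Let $\omega$ solve \eqref{Intro:CE} or \eqref{Intro:NCE} on a compact complex manifold $X$, with maximal time $T<\infty$. Then there is $c>0$ such that the Chern scalar curvature satisfies $\sup_XR\ge c/(T-t)$ for $t$ close to $T$.
\end{thm}

\noindent Blow-up of the scalar curvature was proved for the K\"ahler-Ricci flow by Zhang \cite{zhang}, who also observed that higher order estimates can be avoided. It was proved for the Chern-Ricci flow by Gill-Smith \cite{gs} and for the K\"ahler continuity equation by Wondo \cite{wondo}.

The second application concerns the manifolds of Oeljeklaus-Toma \cite{ot} and their standard metric $\omega_{OT}$, both recalled in Section \ref{OT}.

\begin{thm}\label{ThmOT}
Let $X$ be an Oeljeklaus-Toma quotient of $\HH^{n-1}\times\CC$, and let $\omega$ solve \eqref{Intro:NCE} with $\omega_0=\omega_{OT}+i\ddb\varphi_0>0$, where $\varphi_0\in C^\infty(X)$. Then $T=\infty$, and $-C\omega\le\Ric\omega\le C\omega$ for $t\ge1$. As $t\to\infty$, $\omega$ converges smoothly to $-\Ric\omega_{OT}$, and $(X,\omega)$ converges in the Gromov-Hausdorff sense to a flat torus $\mathbb T^{n-1}$ determined by $X$.
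\end{thm}

\noindent In \cite{lss} smooth convergence is obtained when $i\ddb\varphi_0$ is weakly parallel along the leaves, a condition we do not need. Related results for the Chern-Ricci flow are due to Zheng \cite{zheng} and Angella-Tosatti \cite{at}. We stretch the leaves as in \cite{at,lss}, but replace the nonlinear a priori estimates by a perturbation of the explicit solution, as is common for adiabatic limits (compare \cite{fine}).

Section \ref{Prelim} contains the identity for $\Delta g$ and the linear theory that we quote. Theorem \ref{ThmC3} and Corollary \ref{CorCk} are proved in Section \ref{C3}. Sections \ref{Blowup} and \ref{OT}, which are independent of Section \ref{C3}, treat Theorems \ref{ThmBlowup} and \ref{ThmOT}.

\section{Preliminaries}\label{Prelim}

\noindent We identify a Hermitian metric $\chi=g_{j\bar k}\,idz^j\wedge d\bar z^k$ on a subset of $\CC^n$ with the matrix $g=(g_{j\bar k})$, and write $D$ for the Euclidean derivative. Set
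\[
\Delta=g^{p\bar q}\partial_p\partial_{\bar q},\qquad
R_{j\bar k}=-\partial_j\partial_{\bar k}\log\det g,\qquad
\tau_{pj\bar k}=\partial_pg_{j\bar k}-\partial_jg_{p\bar k}.
\]
The real operator $\Delta$ acts on matrices entry by entry. The torsion $\tau$ consists of the coefficients of $\partial\chi$. Directly from the definitions,
\begin{align*}
\partial_p\partial_{\bar q}g_{j\bar k}&=\partial_j\partial_{\bar k}g_{p\bar q}+\partial_{\bar q}\tau_{pj\bar k}+\partial_j\overline{\tau_{qk\bar p}},\\
-R_{j\bar k}&=g^{p\bar q}\partial_j\partial_{\bar k}g_{p\bar q}-\tr(g^{-1}\partial_jg\,g^{-1}\partial_{\bar k}g).
\end{align*}
Contracting the first line with $g^{p\bar q}$ and using the second gives
\begin{equation}\label{Identity}
\Delta g=P+E,
\end{equation}
where
\[
P_{j\bar k}=\tr(g^{-1}\partial_jg\,g^{-1}\partial_{\bar k}g),\qquad
E_{j\bar k}=-R_{j\bar k}+g^{p\bar q}\big(\partial_{\bar q}\tau_{pj\bar k}+\partial_j\overline{\tau_{qk\bar p}}\big).
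\]
We have $P\ge0$, because $P_{j\bar k}\xi^j\overline{\xi^k}=\tr(AA^*)$ for $A=g^{-1/2}(\xi^j\partial_jg)g^{-1/2}$. Equation \eqref{Identity} is the usual second order identity of \cite{aubin,yau,cherrier}, written with a flat background and without taking the trace.

We quote three facts from \cite[Chapter 6 and Theorems 9.11, 9.19]{gt} about a uniformly elliptic operator $L=a^{ij}D_{ij}$ on a ball $B$. Let $1<p<\infty$ and $0<\mu<1$.
\begin{enumerate}
\item[(L1)] If the $a^{ij}$ are Lipschitz and $B'\Subset B$, then $\|u\|_{W^{2,p}(B')}\le C\sup_B(|u|+|Lu|)$. Here $C$ depends on $L$ only through its ellipticity and Lipschitz constants.
\item[(L2)] If $u\in W^{2,p}$ and $a^{ij},Lu\in C^{k,\mu}$, then $u$ is $C^{k+2,\mu}$ in the interior and satisfies the interior Schauder estimate.
\item[(L3)] If the $a^{ij}$ and the boundary values are smooth, then the Dirichlet problem for $Lu=0$ has a solution that is smooth up to the boundary.
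\end{enumerate}
The letter $C$ denotes uniform constants, not always the same.

\section{Local Calabi estimates}\label{C3}

\subsection{$C^3$ estimate}

We begin with the Liouville theorem.

\begin{proposition}\label{Liouville}
Let $g$ be a K\"ahler metric on $\CC^n$ with $\Lambda^{-1}I\le g\le\Lambda I$ and $\det g$ constant. Then the matrix $g$ is constant.
\end{proposition}

\begin{proof}
Here $E=0$, so $\Delta g\ge0$ by \eqref{Identity}. Put $m=\sup_{\CC^n}\tr g$. Let $H_\rho$ be the Hermitian matrix function with $\Delta H_\rho=0$ in $B_\rho$ and $H_\rho=g$ on $\partial B_\rho$. The maximum principle, applied to $(g-H_\rho)_{j\bar k}\xi^j\overline{\xi^k}$ for constant $\xi$ and to $\tr H_\rho$, gives
\[
g\le H_\rho,\qquad\tr H_\rho\le m.
\]
In particular the entries of $H_\rho$ are bounded by $m$.

We claim that $|DH_\rho|\le C/\rho$ on $B_{\rho/2}$. This is the classical gradient estimate for harmonic functions (cf.\ \cite{cy}), and we recall Bernstein's argument for it. Since $g$ is K\"ahler with constant determinant, $\Delta$ is the Laplace-Beltrami operator of a Ricci-flat metric. If $h$ is the real or imaginary part of an entry of $H_\rho$, then $\Delta h^2=2|\nabla h|^2$, and $\Delta|\nabla h|^2=2|\nabla^2h|^2$ by Bochner's formula. The function $\eta=\rho^2-|z|^2$ satisfies $|\nabla\eta|\le C\rho$ and $|\Delta\eta|\le C$ on $B_\rho$, so
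\[
\Delta(\eta^2|\nabla h|^2)\ge2\eta^2|\nabla^2h|^2-C\rho\,\eta|\nabla h||\nabla^2h|-C\rho^2|\nabla h|^2\ge-2C'\rho^2|\nabla h|^2.
\]
Thus $\eta^2|\nabla h|^2+C'\rho^2h^2$ is subharmonic, hence at most $C'\rho^2m^2$. This proves the claim.

Along a sequence $\rho\to\infty$, the $H_\rho$ therefore converge locally uniformly to a \emph{constant} matrix $H$, with $g\le H$ on $\CC^n$ and $\tr H\le m$. Choose points $x_\nu$ with $\tr g(x_\nu)\to m$. The matrices $H-g(x_\nu)$ are non-negative and their traces tend to zero, so $g(x_\nu)\to H$. Hence $\det H=\det g$. Together with $0<g\le H$, this forces $g=H$ everywhere.
\end{proof}

\noindent The next estimate makes no reference to the continuity equation.

\begin{proposition}\label{Gradient}
Let $g$ be a smooth Hermitian metric on $B_1$ with
\[
\Lambda^{-1}I\le g\le\Lambda I,\qquad|R_{j\bar k}|+|\tau|+|D\tau|\le\Lambda.
\]
Then $(1-|z|)\,|Dg(z)|\le C(n,\Lambda)$ on $B_1$.
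\end{proposition}

\begin{proof}
Otherwise there are such metrics $g_\nu$ with $M_\nu=\max_{B_1}(1-|z|)|Dg_\nu|\to\infty$. Let $a_\nu$ be a maximum point, put $s_\nu=|Dg_\nu(a_\nu)|\ge M_\nu$, and define the matrices
\[
\tilde g_\nu(z)=g_\nu(a_\nu+z/s_\nu),\qquad|z|\le M_\nu/2.
\]
The point $a_\nu+z/s_\nu$ has distance at least $(1-|a_\nu|)/2$ from $\partial B_1$. Therefore
\[
\Lambda^{-1}I\le\tilde g_\nu\le\Lambda I,\qquad|D\tilde g_\nu|\le2,\qquad|D\tilde g_\nu(0)|=1.
\]
The rescaling multiplies $\tau$ by $s_\nu^{-1}$, and multiplies $R_{j\bar k}$ and $E$ by $s_\nu^{-2}$. So all three tend to zero uniformly.

Equation \eqref{Identity} for $\tilde g_\nu$ has uniformly Lipschitz coefficients and a uniformly bounded right-hand side. By (L1) with $p>2n$, a subsequence converges weakly in $W^{2,p}_{\rm loc}(\CC^n)$ and strongly in $C^1_{\rm loc}(\CC^n)$. The limit $g$ satisfies
\[
\Lambda^{-1}I\le g\le\Lambda I,\qquad\Delta g=P,\qquad\tau=0,\qquad|Dg(0)|=1.
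\]
Since $g\in C^{1,\mu}_{\rm loc}$ and $P$ involves only $g$ and $Dg$, repeated use of (L2) shows that $g$ is smooth. It is K\"ahler because $\tau=0$. Finally, $\ddb\log\det g=\lim\ddb\log\det\tilde g_\nu=0$ as distributions, so $\log\det g$ is bounded and pluriharmonic on $\CC^n$, hence constant. Proposition \ref{Liouville} now contradicts $|Dg(0)|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC3}]
Let $\kappa=1$ for \eqref{Intro:CE} and $\kappa=t+1$ for \eqref{Intro:NCE}. As $\Ric\chi$ is closed,
\begin{equation}\label{Data}
\Ric\chi=\frac{\chi_0-\kappa\chi}{t},\qquad d\chi=\frac{d\chi_0}{\kappa}.
\end{equation}
For $t\ge\varepsilon$ we have $\kappa\ge1$ and $\kappa/t\le1+1/\varepsilon$. Hence $g(z)=(\chi_{j\bar k}(rz))$ satisfies the hypotheses of Proposition \ref{Gradient}, with $\Lambda$ independent of $t$ and $r$. It follows that $|D\chi|\le C/r$ on $B_{r/2}$, and there
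\[
|\hat\nabla\chi|_\chi\le C(|D\chi|+|D\hat\chi|)\le C/r.\qedhere
\]
\end{proof}

\begin{remark}\label{RemCurv}
The dependence on $\sup|D\hat\chi|$ can be exchanged for a bound on the Chern curvature $\hat R$ of $\hat\chi$. By the definition of curvature, the matrix $\hat g$ of $\hat\chi$ satisfies
\[
\sum_p\partial_p\partial_{\bar p}\hat g=\sum_p\partial_p\hat g\,\hat g^{-1}\partial_{\bar p}\hat g-\sum_p\hat R_{p\bar p}.
\]
This has the form \eqref{Identity}, with the Euclidean Laplacian in place of $\Delta$ and another non-negative quadratic term in place of $P$. With these replacements, the proofs of Propositions \ref{Liouville} and \ref{Gradient} give $|D\hat\chi|\le C/(r-|z|)$.
\end{remark}

\subsection{Higher order estimates}

The identity \eqref{Identity} also controls the remaining derivatives.

\begin{proof}[Proof of Corollary \ref{CorCk}]
Keep $g(z)=(\chi_{j\bar k}(rz))$, so that $|Dg|\le C$ on $B_{1/2}$. By \eqref{Data}, the right-hand side of \eqref{Identity} is a smooth function of $(z,g,Dg)$, with bounds independent of $r<1$ and $t\ge\varepsilon$. Now (L1) bounds $g$ in $C^{1,\mu}(B_{1/3})$, and (L2), applied on shrinking balls, bounds $g$ in each $C^k(B_{1/4})$. Scaling back gives $|D^j\chi|\le C_jr^{-j}$ on $B_{r/4}$ for all $j$, which implies the claim.
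\end{proof}

\section{Blow-up of the Chern scalar curvature}\label{Blowup}

\noindent An upper bound on $R$ gives a lower bound on the metric, and this can be inserted directly into \eqref{Intro:T}.

\begin{proof}[Proof of Theorem \ref{ThmBlowup}]
Since $1\le t+1\le T+1$, it suffices to treat \eqref{Intro:CE}. Fix $A>0$ with $\Ric\omega_0\le A\omega_0$, and let $N=n+t\sup_XR$. The trace of the equation is $\tr_\omega\omega_0=n+tR$, so $N>0$ and $\omega\ge\omega_0/N$. For $\psi=t\log(\omega^n/\omega_0^n)$ and $0<s<1/(AN)$,
\[
\omega_0-(t+s)\Ric\omega_0+i\ddb\psi=\omega-s\Ric\omega_0>0.
\]
By \eqref{Intro:T} we get $T-t\ge1/(AN)$. That is, $n+t\sup_XR\ge1/(A(T-t))$.
\end{proof}

\section{Oeljeklaus-Toma manifolds}\label{OT}

\noindent We now prove Theorem \ref{ThmOT}. Use coordinates $(z_1,\dots,z_{n-1},w)$ on $\HH^{n-1}\times\CC$, with $y_j=\operatorname{Im}z_j$. Let $G$ be the transitive group of maps $z_j\mapsto a_jz_j+b_j$, $w\mapsto aw+b$, where $a_j>0$, $b_j\in\mathbb R$, $a,b\in\CC$ and $a_1\cdots a_{n-1}|a|^2=1$. The manifold $X$ is a compact quotient of $\HH^{n-1}\times\CC$ by a discrete subgroup of $G$, built from the integers $\mathcal O$ of a number field and a group of units \cite{ot}. The functions $s_j=\log y_j$ induce a bundle $\pi:X\to\mathbb T^{n-1}$ with fiber $(\mathbb R^{n-1}\times\CC)/\mathcal O$.

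The non-negative forms
\[
\alpha=\sum_j\frac{idz_j\wedge d\bar z_j}{4y_j^2},\qquad
\beta=y_1\cdots y_{n-1}\,idw\wedge d\bar w,\qquad
\gamma=\sum_{j,k}\frac{idz_j\wedge d\bar z_k}{4y_jy_k}
\]
are $G$-invariant, and $\omega_{OT}=\alpha+\beta+\gamma$. Put $\hat\omega=\alpha+(\beta+\gamma)/(t+1)$. Its determinant is a constant multiple of $(y_1\cdots y_{n-1})^{-1}$, so $\Ric\hat\omega=\Ric\omega_{OT}=-\alpha$. Modulo the image of $i\ddb$, the form $\omega_0-t\Ric\omega_0$ equals $\omega_{OT}+t\alpha>0$, so $T=\infty$.

Define the smooth function $\varphi$ by $(t+1)\varphi=\varphi_0+t\log(\omega^n/\hat\omega^n)$. Then \eqref{Intro:NCE} says that $\omega=\hat\omega+i\ddb\varphi$, and so
\begin{equation}\label{OT:MA}
\log\frac{(\hat\omega+i\ddb\varphi)^n}{\hat\omega^n}=\Big(1+\frac1t\Big)\varphi-\frac{\varphi_0}{t}.
\end{equation}
By the maximum principle, $\varphi$ is the only $C^2$ solution of \eqref{OT:MA} with $\hat\omega+i\ddb\varphi>0$. From now on $t\ge1$.

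\subsection{$C^2$ estimate}

Let $\lambda_t(z,w)=(z,\sqrt{t+1}\,w)$. The metric
\[
\lambda_t^*\hat\omega=\alpha+\beta+\frac{\gamma}{t+1}
\]
is $G$-invariant. On compact sets it is bounded below and has bounded derivatives of all orders, uniformly in $t$. Fix a ball $B\Subset\HH^{n-1}\times\CC$, and give $C^{k,1/2}(X)$ the norm
\[
\|u\|_k=\sup_{\sigma\in G}\|u\circ\lambda_t\circ\sigma\|_{C^{k,1/2}(B)}.
\]
Finitely many $G$-translates of $B$ cover any compact set. So a different choice of $B$ changes this norm by at most a factor independent of $t$.

\begin{proposition}\label{OT:C2}
For large $t$ we have $\|\varphi\|_2\le Ct^{-3/4}$. In particular $|\omega-\hat\omega|_{\hat\omega}\le Ct^{-3/4}$.
\end{proposition}

\begin{proof}
The operator $L=\Delta_{\hat\omega}-(1+1/t)$ satisfies $\sup|u|\le\sup|Lu|$ by the maximum principle. It has index zero, so it is invertible, and (L2) gives $\|u\|_2\le C\|Lu\|_0$. Write the left-hand side of \eqref{OT:MA} as $\Delta_{\hat\omega}\varphi+Q(\varphi)$. Then $Q(0)=0$, and for $\|u\|_2$ and $\|v\|_2$ below a fixed small constant,
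\[
\|Q(u)-Q(v)\|_0\le C(\|u\|_2+\|v\|_2)\|u-v\|_2.
\]
Since $(\lambda_t\circ\sigma)^*\omega_{OT}\le(t+1)\omega_{OT}$, the bounded functions $\varphi_0\circ\lambda_t\circ\sigma$ are $C\sqrt t$-Lipschitz on $B$. Hence $\|\varphi_0\|_0\le Ct^{1/4}$. For a fixed large $C_0$ and all large $t$, the map
\[
u\mapsto-L^{-1}\big(\varphi_0/t+Q(u)\big)
\]
is therefore a contraction of $\{\|u\|_2\le C_0t^{-3/4}\}$ into itself. Its fixed point solves \eqref{OT:MA} with $\hat\omega+i\ddb u>0$, so it equals $\varphi$.
\end{proof}

\subsection{Higher order estimates}

We differentiate in the original coordinates and apply the Schauder estimate in the stretched ones.

\begin{proposition}\label{OT:Ck}
For large $t$ and all $k$ we have $\|\varphi\|_{C^k(X,\omega_{OT})}\le C_kt^{-3/4}$. In particular $\omega\to\alpha$ smoothly.
\end{proposition}

\begin{proof}
For a multi-index $I$ in the real coordinates, let $u_I=(D^I\varphi)\circ\lambda_t$. It suffices to show that
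\[
\|u_I\|_{C^{2,1/2}(V\times\CC)}\le C_{I,V}\,t^{-3/4}\quad\text{for every ball }V\Subset\HH^{n-1}.
\]
For $I=0$ this is Proposition \ref{OT:C2}, and we argue by induction on $|I|$. The function $u_I$ is a first derivative of some $u_J$ with $|J|=|I|-1$, multiplied by $1$ or by $(t+1)^{-1/2}$. So $|u_I|\le Ct^{-3/4}$ on $V\times\CC$.

The pullback by $\lambda_t$ of the left-hand side of \eqref{OT:MA} has the form $F(z,i\ddb u_0)$, where $F$ is smooth uniformly in $t$, does not depend on $w$, and satisfies $F(z,0)=0$. Differentiating the equation thus gives
\[
\Big(\Delta_{\lambda_t^*\omega}-1-\frac1t\Big)u_I=F_I-\frac1t(D^I\varphi_0)\circ\lambda_t.
\]
Here $F_I$ is a uniformly smooth function of $z$ and of the $i\ddb u_J$ with $|J|<|I|$, and it vanishes when these forms do. By induction it is $O(t^{-3/4})$ in $C^{0,1/2}(V\times\CC)$. Every derivative of $\varphi_0$ is bounded on $V\times\CC$, because $X$ is compact and translations in $w$ preserve $\omega_{OT}$. So, as in the previous proof, the last term is also $O(t^{-3/4})$ in $C^{0,1/2}$. By Proposition \ref{OT:C2} the operator is uniformly elliptic, with coefficients bounded in $C^{0,1/2}$. The interior Schauder estimate, starting from a slightly larger $V$, completes the induction.
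\end{proof}

\subsection{Ricci curvature bounds and the Gromov-Hausdorff limit}

By the implicit function theorem applied to \eqref{OT:MA}, $\omega$ depends continuously on $t$. Proposition \ref{OT:C2} then gives $\hat\omega\le C\omega$ for all $t\ge1$. Hence $0<\omega_0\le C(t+1)\hat\omega\le Ct\omega$, and the Ricci bounds follow from $\Ric\omega=\omega_0/t-(1+1/t)\omega$.

Again by Proposition \ref{OT:C2}, it suffices to find the Gromov-Hausdorff limit of $(X,\hat\omega)$. We argue as in \cite{zheng}. For $\hat\omega$, the map $\pi$ is a Riemannian submersion onto the flat metric
\[
\frac12\sum_jds_j^2+\frac1{2(t+1)}\Big(\sum_jds_j\Big)^2.
\]
The image of $\{0\}\times\CC$ is dense in the fiber. Indeed, a character of the fiber has the form $x\mapsto e^{2\pi i\operatorname{Tr}(bx)}$ with $b$ in the number field, and it is trivial on $\{0\}\times\CC$ only if the complex embedding of $b$ vanishes, that is, if $b=0$. Given $\delta>0$, a fixed disc $\{|w|\le\rho\}$ is therefore $\delta$-dense in each fiber with respect to $\omega_{OT}\ge\hat\omega$, as $y$ ranges over a compact fundamental set. This disc has $\hat\omega$-diameter $O(t^{-1/2})$. The diameters of the fibers thus tend to zero uniformly, and $(X,\hat\omega)$ converges to $(\mathbb T^{n-1},\frac12\sum_jds_j^2)$. This proves Theorem \ref{ThmOT}.\qed

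\end{document}
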